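\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Wres}{W_{\mathrm{res}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Den}{Den}

\begin{document}

\begin{center}
{\Large Spectral synthesis for the differentiation operator\\[3pt]
without discreteness of the spectrum}
\end{center}
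\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a criterion of weak spectral synthesis that applies to every closed
differentiation-invariant subspace of $C^\infty(a;b)$, whatever its spectrum.
It rests on a version of L.~Schwartz's synthesis theorem for arbitrary open
subsets of the line. We also extend N.F.~Abuzyarova's criterion to disconnected
residual sets, and strengthen its conclusion from approximation to linear summation.
\end{abstract}

\section{Introduction}

Fix an interval $(a;b)$, bounded or not, and give $\E(a;b)=C^\infty(a;b)$ its usual
Fr\'echet topology. A proper closed subspace $W$ is {\it $D$-invariant} if
$D=d/dt$ maps it into itself. We write $\Exp W$ for the family of monomials
$t^ke^{-i\lambda t}$ lying in $W$, $\LL(\cdot)$ for the linear span, and $\sigma(W)$
for the set of $\mu$ such that $D-\mu$ is not a bijection of $W$. For a relatively
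closed set $Z\subset(a;b)$, let $W_Z$ consist of the functions which are {\it flat}
on $Z$, that is, vanish there with all derivatives.

L.~Schwartz \cite{Sch} proved that the translation-invariant subspaces of $\E(\R)$
admit {\it spectral synthesis}:
\begin{equation}\label{cl}
W=\overline{\LL(\Exp W)}.
\end{equation}
The study of $D$-invariant subspaces was begun by A.~Aleman and B.~Korenblum
\cite{AK}. They showed that $\sigma(W)$ is discrete unless it is all of $\CC$, that
a subspace with empty spectrum equals $W_I$ for an interval $I$, and that there is a
smallest relatively closed interval $I_W$ with $W_{I_W}\subset W$. They asked whether
a discrete spectrum $\sigma(W)=-i\Lambda$ forces {\it weak spectral synthesis}:
\begin{equation}\label{weak}
W=\overline{W_{I_W}+\LL(\Exp W)}.
\end{equation}

Let $2\rho_\Lambda$ be the infimum of the lengths of the intervals on which the
exponential monomials corresponding to $\Lambda$ are incomplete. A.~Aleman,
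A.~Baranov and Yu.~Belov \cite{ABB} proved (\ref{weak}) for $2\rho_\Lambda<|I_W|$ and
found a counterexample with $2\rho_\Lambda=|I_W|$. N.F.~Abuzyarova
\cite[Theorems 1 and 4]{Ab} obtained a criterion: a subspace with discrete spectrum
satisfies (\ref{weak}) if and only if its annihilator submodule $\J$ contains
$\J(\varphi)$ for some $\varphi\ne0$. (The definitions are recalled in Section 2.)
Baranov and Belov \cite{BB} later described the spectra of critical density for
which (\ref{weak}) always holds.

All these theorems assume that the spectrum is discrete, and little is known
otherwise (see the introduction of \cite{ABB}). An exception is
\cite[Theorem 6]{Ab}. There the annihilator is assumed to be translation-invariant
instead, and both $(a;b)$ and $I_W$ must be unbounded.

Our aim is to dispense with discreteness. Already the subspaces $W_Z$ with
disconnected $Z$ show that residual sets other than intervals should then be
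allowed. A {\it piecewise exponential} on an open set $U$ is a function equal to
$q_j(t)e^{-i\lambda t}$ on the $j$th component of $U$, where the $q_j$ are
polynomials. If $W_Z\subset W$, let $\Exp_ZW$ be the set of $f\in W$ that agree with
a piecewise exponential in a neighbourhood of $Z$. We say that $W$ admits
{\it synthesis relative to $Z$} if
\begin{equation}\label{rel}
W=\overline{W_Z+\LL(\Exp_ZW)}.
\end{equation}
This is (\ref{weak}) for $Z=I_W$ and (\ref{cl}) for $Z=(a;b)$. We prove three results.

1) {\it For every $D$-invariant $W$ and every $Z$ with $W_Z\subset W$, the equality
(\ref{rel}) holds if and only if the elements of $W$ which are real-analytic near $Z$
are dense in $W$} (Theorem \ref{t-qa}). Analyticity may be weakened to
quasianalyticity, but no non-quasianalytic class will do.

2) {\it On any open subset of the line, a closed subspace is invariant under $D$ and
spanned by piecewise exponentials if and only if its annihilator is invariant under
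translations within that set} (Theorem \ref{t-tr}). In particular,
\cite[Theorem 6]{Ab} holds on bounded intervals too.

3) {\it Abuzyarova's condition extends to the case when $Z$ consists of $d$ intervals
and only the spectrum of $D$ on $W/W_Z$ is discrete} (Theorems \ref{t-main} and
\ref{t-suff}). For $d\ge2$ all these subspaces have $\sigma(W)=\CC$. For $d=1$ we
recover the criterion of \cite{Ab} with a stronger conclusion: one linear method sums
the formal exponential series of all $f\in W$, with all derivatives, on the whole of
$I_W$. In $L^2$ such a method exists under the Muckenhoupt condition \cite{BL}, but
not in general \cite{BBB}. For $d\ge2$ we prove that our condition is necessary only
under an incompleteness assumption, which is automatic for $d=1$. We also show that
the direct matrix analogue of the criterion of \cite{Ab} is false.

The use of vector-valued transforms and local submodules follows
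I.F.~Krasichkov-Ternovskii \cite{KT}. The meromorphic functions $\Omega$ below are
variants of the Carleman transform \cite{Kah} and of A.F.~Leont'ev's interpolating
function \cite{Leo}. Theorem \ref{t-rec} is a linear substitute for the iteration in
the proof of \cite[Theorem 1]{Ab}, which goes back to Krasichkov-Ternovskii. It uses
Hilbert spaces of the kind considered in \cite{BB}.

Section 2 sets up the duality. Section 3 contains two theorems on entire functions,
and Section 4 applies them to $D$-invariant subspaces.

\section{Dual scheme}

{\bf 1.} For $S\in\E'(\R)$ put $\F S(z)=(S,e^{-itz})$ and
$(S_h,f)=(S,f(\cdot+h))$, so that $\F S_h=e^{-ihz}\F S$. Multiplication by $z$ is
dual to the operator $\DD=iD$. The transforms $\F S$ form the algebra $\PP$ of entire
functions that are $O((1+|z|)^Ne^{c|\mathrm{Im}\,z|})$ for some $N$ and $c$
\cite[Theorem 7.3.1]{H}.

For an interval $I$, possibly a point, $\PP(I)$ denotes the set of $\F S$ with
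$\supp S\subset I$. Dividing out a zero does not lead out of $\PP(I)$. For
$\varphi=\F S\ne0$ let $\ch\varphi$ be the convex hull of $\supp S$, and put
$$
\J(\varphi)=\{\theta\in\PP(\ch\varphi):\ \theta/\varphi\ \text{is entire}\}.
$$
Elements of $\PP$ have completely regular growth, so the indicator of
$\theta/\varphi$ is the difference of the indicators (see \cite{Lev}). Hence
\begin{equation}\label{min}
\theta\in\J(\varphi)\ \Longrightarrow\ \theta/\varphi\ \text{has minimal exponential type},
\end{equation}
and our $\J(\varphi)$ is the same as in \cite{Ab}.

We write $W^0$ for the annihilator of $W$; the {\it annihilator submodule} is
$\J=\F(W^0)$. The annihilator of $W_Z$ consists of the distributions supported in $Z$
\cite[Theorem 2.3.3]{H}. Consequently, the functions vanishing near $Z$ are dense in
$W_Z$.

\medskip
{\bf 2.} Let $U\subset\R$ be open, with components $U_1,U_2,\dots$ A distribution
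$S\in\E'(U)$ is a finite sum of its parts $S|_{U_j}$. We put
$\widehat S=(\F(S|_{U_j}))_j$ and write $\langle\widehat S,f\rangle=(S,f)$.

Let $\OO_\lambda$ be the ring of holomorphic germs at $\lambda$, and let $V$ be a
closed subspace of $\E(U)=C^\infty(U)$. We say that $T\in\E'(U)$ {\it belongs locally}
to $V^0$ if, for every $\lambda\in\CC$, the vector $\widehat T$ is a finite
combination of vectors $\widehat S$, $S\in V^0$, with coefficients in $\OO_\lambda$.

\begin{proposition}\label{p-loc}
If $T\in\E'(U)$ annihilates all piecewise exponentials contained in $V$, then $T$
belongs locally to $V^0$.
\end{proposition}

\begin{proof}
Suppose that, for some $\lambda$, the vector $\widehat T$ lies outside the submodule
$M_0\subset\bigoplus_j\OO_\lambda$ generated by the $\widehat S$, $S\in V^0$. Let
$e_j$ be the coordinate vectors. Choose integers $m_1,m_2,\dots$ successively so that
$$
\widehat T\notin M_j:=M_{j-1}+(z-\lambda)^{m_j}\OO_\lambda e_j .
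$$
This is possible because the finitely generated module
$N=(M_{j-1}+\OO_\lambda\widehat T+\OO_\lambda e_j)/M_{j-1}$ satisfies
$\bigcap_m(z-\lambda)^mN=0$, by Krull's intersection theorem.

Take a linear functional that vanishes on $\bigcup_j M_j$ but not at $\widehat T$.
On the $j$th coordinate it is a combination of derivatives of order less than $m_j$ at
$\lambda$. So it acts as $\widehat S\mapsto(S,g)$ for a piecewise exponential $g$.
Then $g\in V$ and $(T,g)\ne0$, a contradiction.
\end{proof}

{\bf 3.} Now let $Z$ be a union of disjoint relatively closed intervals
$I_1,\dots,I_d$, and let $W\supset W_Z$ be $D$-invariant. For $S$ supported in $Z$,
the vector $\widehat S$ is formed from the parts of $S$ on the $I_j$. We call the pair
$(W,Z)$ {\it regular} if $\DD-w$ is a bijection of $W/W_Z$ for at least one $w$.
Since $\DD-w$ is always a bijection of $W_{I_W}$, the pair $(W,I_W)$ is regular exactly
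when $\sigma(W)$ is discrete. In the rest of this section $(W,Z)$ is regular, and
functions are taken modulo $W_Z$.

Fix $t_j\in I_j$. The solutions of $(\DD-w)u=f$ are given near $I_j$ by
\begin{equation}\label{sol}
u(t)=r_je^{-iw(t-t_j)}-i\int_{t_j}^te^{-iw(t-s)}f(s)\,ds,\qquad r_j\in\CC .
\end{equation}
For $S^1,\dots,S^d\in W^0$ consider the {\it determinant}
$\Delta=\det(\widehat{S^1},\dots,\widehat{S^d})\in\PP$. If $\Delta(w)\ne0$, exactly one
solution is annihilated by $S^1,\dots,S^d$. Denote it by $R_wf$. By Cramer's rule, its
coefficients $r_j=r_j(w;f)$ satisfy $\Delta\, r_j(\cdot\,;f)\in\PP$. Uniqueness gives
$R_w-R_{w'}=(w-w')R_wR_{w'}$, so the $k$th derivative of $R_w$ is $k!R_w^{k+1}$.

Let $\DD-w_1$ be bijective on $W/W_Z$. By injectivity, the vectors $\widehat S(w_1)$,
$S\in W^0$, span $\CC^d$, so we can arrange that $\Delta(w_1)\ne0$. By surjectivity,
$R_{w_1}W\subset W$. Thus, for $f\in W$ and $S\in W^0$, the function $(S,R_wf)$
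vanishes at $w_1$ with all derivatives, and hence identically. So $R_w$ is the inverse
of $\DD-w$ on $W/W_Z$. There it is meromorphic in $w$ and independent of the choice of
the $S^k$.

Let $\Lambda=\{(\lambda,m_\lambda)\}$ list the poles of this resolvent with their
orders, and let $-P_\lambda$ be the residue at $\lambda$. Comparing coefficients in
$(\DD-w)R_w=1$, we see that $(\DD-\lambda)^{m_\lambda}P_\lambda=0$ and that the
principal part at $\lambda$ is
\begin{equation}\label{pp}
-\sum_{k<m_\lambda}\frac{(\DD-\lambda)^kP_\lambda}{(w-\lambda)^{k+1}}
=R_wP_\lambda=P_\lambda R_w .
\end{equation}
The operator $P_\lambda$ projects onto the root vectors for $\lambda$, and these are
represented by elements of $\Exp_ZW$. We call $\sum_\lambda P_\lambda f$ the
{\it formal series} of $f$, and
$$
\Wres=\{f\in W:\ P_\lambda f=0\ \text{for all}\ \lambda\}\supset W_Z
$$
the {\it residual part} of $W$. The spectrum of $D$ on $\Wres/W_Z$ is empty. For
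$Z=I_W$ we therefore have $\Wres=W_{I_W}$, by the result of \cite{AK} quoted above.

For $d\ge2$ the residual part may be larger than $W_Z$. An example is the space of
$f$ that are flat at $0$ and satisfy $f(t)=f(t+2)$ on $[0;1]$, with
$Z=[0;1]\cup[2;3]$. Note also that $\sigma(W)=\CC$ whenever $d\ge2$. Indeed, for
$w\notin\Lambda$, surjectivity of $\DD-w$ on $W$ would imply its surjectivity on
$W_Z$. But every element of $(\DD-w)W_Z$ has zero integral against $e^{iwt}$ over a
gap between two of the intervals.

Finally, we introduce the {\it ideal of denominators}
$$
\Den W=\{\theta\in\PP:\ \theta\,r_j(\cdot\,;f)\in\PP\ \text{for all}\ f\in W,\ j=1,\dots,d\}.
$$
It contains all the determinants; in particular, $\J\subset\Den W$ if $d=1$. Applying
a distribution from $W^0$ supported in $I_j$ to (\ref{sol}), we also get, for real $h_j$,
\begin{equation}\label{diag}
e^{-ih_jz}\theta\in\J\cap\PP(I_j),\quad j=1,\dots,d
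\quad\Longrightarrow\quad\theta\in\Den W .
\end{equation}
For $T$ supported in $Z$ and $f\in W$, put $\Omega_{T,f}(w)=(T,R_wf)$.

\begin{proposition}\label{p-type}
If $0\ne\theta\in\Den W$, $f\in W$ and $T\in(\Wres)^0$, then
$\theta\,\Omega_{T,f}\in\PP(\ch\theta)$.
\end{proposition}

\begin{proof}
By (\ref{sol}), the function $\theta(w)R_wf$ is entire, and each of its seminorms is
$O((1+|w|)^Ne^{c|\mathrm{Im}\,w|})$. This is true for all $f\in W$, so $\theta$
vanishes on $\Lambda$ with multiplicities. Also $\theta\,\Omega_{T,f}\in\PP$.

Let $\chi(t)=\int\check\chi(x)e^{-itx}dx$ be a test function supported outside
$\ch\theta$, and set
$$
g=\int_\R\check\chi(x)\theta(x)R_xf\,dx\in W/W_Z .
$$
For $k<m_\lambda$ we have $\theta/(z-\lambda)^{k+1}\in\PP(\ch\theta)$, so the integral
of this function against $\check\chi$ is zero. By (\ref{pp}), $P_\lambda g=0$ for all
$\lambda$. Hence $0=(T,g)=\int\check\chi\,\theta\,\Omega_{T,f}\,dx$. This says that
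$\F^{-1}(\theta\,\Omega_{T,f})$ is supported in $\ch\theta$.
\end{proof}

\section{Entire functions and local description}

{\bf 1.} Fix $0\ne\varphi\in\PP$ and a non-real point $w_0$ with $\varphi(w_0)\ne0$.
Choose an integer $k\ge1$ so that $\varphi$ lies in the Hilbert space
$$
\G=\Big\{F\in\PP(\ch\varphi):\ \|F\|^2=\int_\R\frac{|F(x)|^2\,dx}{(1+x^2)^k}<\infty\Big\}.
$$
This is the Fourier image of the Sobolev distributions of class $H^{-k}$ supported in
$\ch\varphi$. Its point evaluations are therefore locally uniformly bounded. Put
$H=\G\cap\J(\varphi)$.

\begin{theorem}\label{t-rec}
There are linear forms $L_n$, each a finite combination of the coefficients of
principal parts at zeros of $\varphi$, with the following property. If $\Omega$ is
meromorphic in $\CC$ and
\begin{equation}\label{mult}
\Omega\theta\in\G,\qquad\|\Omega\theta\|\le C\|\theta\|\qquad\text{for all}\ \theta\in H,
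\end{equation}
then $|\Omega'(w_0)-L_n(\Omega)|\le2C/n$.
\end{theorem}

\begin{proof}
Enumerate the distinct zeros of $\varphi$. Let $H_N$ consist of the $F\in\G$ vanishing
at the first $N$ of them with at least the same multiplicities, so that
$H=\bigcap H_N$. Let $\delta_N(w)$ and $\delta(w)$ be the norms of evaluation at $w$
on $H_N$ and on $H$. These functions are continuous, $\delta_N\downarrow\delta$, and
$\delta>0$ off the zeros of $\varphi$.

Take a circle $\Gamma$ with centre $w_0$ and radius at least $n$ on which
$\varphi\ne0$. By Dini's theorem, $\delta_N\le2\delta$ on $\Gamma$ for some $N$. Let
$\Pi$ be the orthogonal projection of $\G$ onto $\G\ominus H_N$. For $w\in\Gamma$ let
$\theta_w$ be the normalized reproducing kernel of $H$. It depends continuously on
$w$, and $\theta_w(w)=\delta(w)$. Put
$$
\widetilde\Omega(w)=\frac{(\Pi(\Omega\theta_w))(w)}{\delta(w)} .
$$
The function $\Omega\theta_w-\Pi(\Omega\theta_w)$ lies in $H_N$ and has norm at most
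$C$. Evaluating it at $w$, we get $|\Omega-\widetilde\Omega|\le2C$ on $\Gamma$.

The projection $\Pi F$ is a linear function of the Taylor coefficients of $F$ at the
first $N$ zeros, of orders less than the multiplicities. Since $\theta_w$ is divisible
by $\varphi$, these coefficients of $\Omega\theta_w$ involve only the principal parts
of $\Omega$. Hence
$$
L_n(\Omega)=\frac1{2\pi i}\int_\Gamma\frac{\widetilde\Omega(w)\,dw}{(w-w_0)^2}
-\sum_\lambda\operatorname*{res}_{w=\lambda}\frac{\Omega(w)}{(w-w_0)^2},
$$
where $\lambda$ runs over the zeros of $\varphi$ inside $\Gamma$, has the required
form. All poles of $\Omega$ are zeros of $\varphi$, because $\Omega\varphi$ is entire.
By the residue theorem,
$$
|\Omega'(w_0)-L_n(\Omega)|
=\Big|\frac1{2\pi i}\int_\Gamma\frac{\Omega(w)-\widetilde\Omega(w)}{(w-w_0)^2}\,dw\Big|
\le\frac{2C}n .\qedhere
$$
\end{proof}

{\bf 2.} We shall use the next observation twice.

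\begin{lemma}\label{l-pl}
Let $u\in C[-\varepsilon;\varepsilon]$. Suppose that entire functions $\Omega_0$,
$\Omega_{\pm\varepsilon}$ of minimal exponential type satisfy
\begin{equation}\label{shift}
e^{ihw}\Omega_h(w)=\Omega_0(w)-i\int_0^he^{iws}u(s)\,ds,\qquad h=\pm\varepsilon .
\end{equation}
Then $u(0)=0$.
\end{lemma}

\begin{proof}
Taking $h=\pm\varepsilon$, we see that $\Omega_0(iy)\to0$ as $y\to\pm\infty$. By the
Phragm\'en--Lindel\"of principle, $\Omega_0=0$. Therefore
$$
u(0)=\lim_{y\to+\infty}y\int_0^\varepsilon e^{-ys}u(s)\,ds
=\lim_{y\to+\infty}iye^{-\varepsilon y}\Omega_\varepsilon(iy)=0.\qedhere
$$
\end{proof}

Let $V$ be a closed subspace of $\E(U)$, where $U\subset\R$ is open. We call $V^0$
{\it translation-invariant in $U$} if $S_h\in V^0$ whenever $S\in V^0$ and
$\supp S+\tau\subset U$ for all $\tau$ between $0$ and $h$, inclusive. For an interval
this is the assumption on the annihilator in \cite[Theorem 6]{Ab}.

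The proof given there convolves two elements of the annihilator. In a bounded set
there may be no room for such a convolution. We get around this by building the
convolution in small steps, and moving the result back into $U$ after each step.

By a {\it relation} we mean an identity of vector functions
\begin{equation}\label{syz}
\sum_{k=0}^rA_k\widehat{S^k}=0,\qquad A_k=\F\alpha_k,\quad\alpha_k\in C_0^\infty(\R),
\end{equation}
with $S^0\in\E'(U)$ and $S^1,\dots,S^r\in V^0$. The supports of the $\alpha_k$ may be
arbitrarily long. Given a relation and $f\in V$, put
\begin{equation}\label{bez}
B(w)=\Big\langle\frac1{z-w}\sum_{k=0}^rA_k(w)\widehat{S^k}(z),\,f\Big\rangle .
\end{equation}
This makes sense because the sum vanishes at $z=w$.

\begin{lemma}\label{l-slide}
Let $V^0$ be translation-invariant in $U$. Then $B\in\PP(\ch A_0)$ if $A_0\ne0$, and
$B=0$ if $A_0=0$.
\end{lemma}

\begin{proof}
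Let $K_j$ be the convex hull of $U_j\cap\bigcup_k\supp S^k$. The set $K=\bigcup K_j$
is compact. Choose $\varepsilon>0$ with $K+[-\varepsilon;\varepsilon]\subset U$.
Treating the part on each $U_j$ separately, as a distribution on its own copy of $\R$,
define
$$
Q^s=\sum_k\int_{-\infty}^0\alpha_k(s+\tau)S^k_\tau\,d\tau
=-\sum_k\int_0^{\infty}\alpha_k(s+\tau)S^k_\tau\,d\tau,\qquad s\in\R .
$$
The two expressions agree by (\ref{syz}). The first shows that the $j$th part of $Q^s$
vanishes to the right of $K_j$, and the second that it vanishes to the left of $K_j$.
Thus $Q^s\in\E'(U)$, $\supp Q^s\subset K$, and $Q^s=0$ for large $|s|$.

For $\mathrm{Im}\,z>\mathrm{Im}\,w$, and hence for all $z$, the first expression gives
$$
\int_\R e^{-iws}\widehat{Q^s}(z)\,ds=\frac i{z-w}\sum_kA_k(w)\widehat{S^k}(z).
$$
So $B(w)=-i\int e^{-iws}(Q^s,f)\,ds$. It remains to show that $Q^s\in V^0$ for $s$
outside the convex hull of $\supp\alpha_0$.

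For $|h|\le\varepsilon$ we have
$$
Q^{s+h}=(Q^s)_{-h}+\sum_k\int_0^h\alpha_k(s+\tau)S^k_{\tau-h}\,d\tau .
$$
All translations here take place inside $K+[-\varepsilon;\varepsilon]$. Hence
$Q^s\in V^0$ implies $Q^{s+h}\in V^0$, provided that $\alpha_0=0$ between $s$ and
$s+h$. We start from large negative and from large positive $s$, where $Q^s=0$, and
reach any required value in finitely many steps.
\end{proof}

\begin{theorem}\label{t-loc}
If $V^0$ is translation-invariant in $U$, then every $T\in\E'(U)$ that belongs locally
to $V^0$ belongs to $V^0$.
\end{theorem}

\begin{proof}
Let $T\ne0$. We first show that for every $\lambda$ there is a relation with $S^0=T$
and $A_0(\lambda)\ne0$. Write $\widehat T=\sum_{k=1}^ra_k\widehat{S^k}$ with
$a_k\in\OO_\lambda$, $S^k\in V^0$ and $r$ minimal. The $\widehat{S^k}$ are independent
over $\OO_\lambda$. Otherwise, after cancelling a power of $z-\lambda$ in a dependence,
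we could express one of them through the others.

So some $r\times r$ minor $A_0\in\PP$ of these vectors is not identically zero. By
Cramer's rule, $a_k=-A_k/A_0$ with $A_k\in\PP$. As the $a_k$ are holomorphic at
$\lambda$, we may cancel a power of $z-\lambda$ and assume $A_0(\lambda)\ne0$.
Multiplying all the $A_k$ by an element of $\F(C_0^\infty(\R))$ that does not vanish
at $\lambda$ gives the relation.

Fix $f\in V$. Take two such relations, with data $A_0,B$ and $A_0^*,B^*$. Multiply the
first by $A_0^*$ and the second by $A_0$, and subtract. In the resulting relation $T$
has coefficient zero, so $A_0^*B-A_0B^*=0$ by Lemma \ref{l-slide}. Thus
$\Omega_0=B/A_0$ does not depend on the relation, and it is therefore entire. By Lemma
\ref{l-slide} and (\ref{min}), it has minimal type.

For small $|h|$, replace $T$ by $T_h$ and $A_0$ by $e^{ihz}A_0$. We get another
relation; let $B_h$ be its function (\ref{bez}). Since
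$$
\frac{e^{ih(w-z)}-1}{z-w}=-i\int_0^he^{is(w-z)}ds,
$$
we have
$$
B_h(w)=B(w)-iA_0(w)\int_0^he^{iws}u(s)\,ds,\qquad u(s)=(T_s,f).
$$
Hence $\Omega_h=B_h/(e^{ihw}A_0)$ is entire and satisfies (\ref{shift}). It has minimal
type, again by Lemma \ref{l-slide} and (\ref{min}). Lemma \ref{l-pl} gives $(T,f)=0$.
\end{proof}

\section{Synthesis in $D$-invariant subspaces}

{\bf 1.} We begin with regular pairs, in the notation of Section 2.

\begin{theorem}\label{t-main}
Let $(W,Z)$ be a regular pair. Suppose that
\begin{equation}\label{cond}
\J(\varphi)\subset\Den W\quad\text{for some}\quad 0\ne\varphi\in\PP .
\end{equation}
Then
\begin{equation}\label{syn}
W=\overline{\Wres+\LL(\Exp_ZW)} .
\end{equation}
Moreover, there are polynomials $p_{n,\lambda}$, depending only on $\varphi$, with
finitely many of them non-zero for each $n$, such that for every $f\in W$
\begin{equation}\label{sum}
\sigma_nf:=\sum_\lambda p_{n,\lambda}(D)P_\lambda f\longrightarrow f
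\quad\text{in}\quad W/\Wres .
\end{equation}

Conversely, (\ref{syn}) implies (\ref{cond}) if each $I_j$ contains a segment $K_j$
such that the elements of $\Wres$ are flat on $K_j$ and some non-zero function in
$\PP(K_j)$ vanishes on $\Lambda$. For $Z=I_W$ such a segment always exists.
\end{theorem}

\begin{proof}
Take $w_0$, $\G$, $H$ and $L_n$ as in Theorem \ref{t-rec}, and fix $T\in(\Wres)^0$.
We claim that $\Omega_{T,f}$ satisfies (\ref{mult}) for every $f\in W$.

By Proposition \ref{p-type}, $\theta\,\Omega_{T,f}\in\PP(\ch\varphi)$ for all
$\theta\in H$ and $f\in W$. So the closed sets
$$
\{(\theta,f):\ |\theta(x)\Omega_{T,f}(x)|\le m(1+|x|)^m\ \text{for}\
x\in\R\setminus\Lambda\},\qquad m=1,2,\dots,
$$
cover $H\times W$. By Baire's theorem one of them has an interior point. By
bilinearity, there are then an integer $m$ and a continuous seminorm $q$ on $W$ such that
\begin{equation}\label{baire}
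|\theta(x)\Omega_{T,f}(x)|\le\|\theta\|\,q(f)(1+|x|)^m,
\qquad\theta\in H,\ f\in W,\ x\in\R .
\end{equation}
The exponent $m$ does not depend on $f$, and this allows us to remove it. Iterating
the identity $R_w(\DD-w_0)=1+(w-w_0)R_w$, we obtain
$$
\Omega_{T,f}(w)=\frac{\Omega_{T,(\DD-w_0)^mf}(w)-p(w)}{(w-w_0)^m},
$$
where $p$ is a polynomial of degree less than $m$. Apply (\ref{baire}) to
$(\DD-w_0)^mf$. We get $|\theta\,\Omega_{T,f}|\le C_f(\|\theta\|+|\theta|)$ on $\R$,
which proves the claim.

Now let $g=(\DD-w_0)^2f$. Then $\Omega_{T,g}'(w_0)=(T,R_{w_0}^2g)=(T,f)$. By (\ref{pp}),
the coefficients of the principal parts of $\Omega_{T,g}$ are
$-(T,(\DD-\lambda)^k(\DD-w_0)^2P_\lambda f)$. Hence
$L_n(\Omega_{T,g})=(T,\sigma_nf)$, where $\sigma_n$ has the form (\ref{sum}) with
polynomials determined by $L_n$ and $w_0$ alone.

By Theorem \ref{t-rec}, $(T,\sigma_nf)\to(T,f)$ for every $T\in(\Wres)^0$. The space
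$\E(a;b)/\Wres$ is a nuclear Fr\'echet space, so its weakly convergent sequences
converge. This proves (\ref{sum}), and (\ref{syn}) follows.

For the converse, let $K_l$ be the shortest of the segments, and let
$0\ne\varphi\in\PP(K_l)$ vanish on $\Lambda$. Choose $h_j$ with
$\ch\varphi+h_j\subset K_j$. For $\theta\in\J(\varphi)$, the distribution
$\F^{-1}(e^{-ih_jz}\theta)$ annihilates the right-hand side of (\ref{syn}), so it lies
in $W^0$. Now (\ref{diag}) gives (\ref{cond}). If $Z=I_W$, we may take
$K_1=\ch\varphi$ for any non-zero $\varphi\in\J$.
\end{proof}

\begin{remark}
For $Z=I_W$ we have $\J\subset\Den W$, and (\ref{syn}) is weak spectral synthesis. So
Theorem \ref{t-main} contains the non-trivial implication of \cite[Theorem 4]{Ab}.
The function $\varphi$ is no longer required to lie in $\J$, or even in $\PP((a;b))$.
The means (\ref{sum}) converge with all derivatives uniformly on every compact subset
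of $I_W$, endpoints included.
\end{remark}

\begin{theorem}\label{t-suff}
For a regular pair $(W,Z)$, any one of the following conditions implies (\ref{syn})
and (\ref{sum}).

1) There are $\varphi\ne0$ and $h_j\in\R$ with
$e^{-ih_jz}\J(\varphi)\subset\J\cap\PP(I_j)$ for all $j$.

2) Some non-zero determinant $\Delta$ satisfies $\J(\Delta)=\CC[z]\Delta$.

3) Each $I_j$ contains a segment $K_j$ with $|K_j|>2\rho_\Lambda$ on which all elements
of $\Wres$ vanish.
\end{theorem}

\begin{proof}
Condition 1) implies (\ref{cond}) by (\ref{diag}). So does 2), since $\Den W$ is an
ideal containing $\Delta$. We show that 3) implies 1).

Choose $0\ne\varphi\in\PP$ vanishing on $\Lambda$, with $\ch\varphi$ shorter than every
$K_j$. Choose $h_j$ so that $\ch\varphi+h_j$ lies in the interior of $K_j$. Let
$\theta\in\J(\varphi)$, $T=\F^{-1}(e^{-ih_jz}\theta)$ and $f\in W$. For small $|h|$ the
distribution $T_h$ annihilates $\Wres$ and all root vectors. Thus
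$\Omega_h=\Omega_{T_h,f}$ is entire by (\ref{pp}). It has minimal type by (\ref{min})
and Proposition \ref{p-type}, applied to a non-zero determinant.

The equation $(\DD-w)R_wf=f$ gives $i\,\partial_h\Omega_h-w\Omega_h=(T_h,f)$.
Integrating, we get (\ref{shift}) with $u(h)=(T_h,f)$. By Lemma \ref{l-pl},
$(T,f)=0$, so $T\in W^0$.
\end{proof}

For $Z=I_W$, condition 3) is the inequality $2\rho_\Lambda<|I_W|$ of \cite{ABB} and
\cite{Ab}.

There is a more obvious candidate for an extension of the condition
$\J(\varphi)\subset\J$. One could ask for $S^1,\dots,S^d\in W^0$ with non-zero
determinant such that every vector $\sum\omega_k\widehat{S^k}\in\PP^d$, with entire
$\omega_k$ of minimal type, comes from an element of $W^0$. This does not imply
synthesis.

\medskip
{\bf Example.} Let $(a;b)=\R$, $I_1=[-\pi;\pi]$, $I_2=[2\pi;6\pi]$ and $Z=I_1\cup I_2$.
Take $c\in C^\infty(\R)$ with support $[-1;1]$ such that $\F c$ has no integer zeros.
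This can be arranged by multiplying $c$ by a suitable $e^{i\beta t}$. Let $C$ be the
$2\pi$-periodization of $c$. The distributions
$$
T+(C*T)\mathbf 1_{I_1},\qquad\supp T\subset I_2,\quad C*T\ \text{flat at}\ \pi,
$$
form a weakly closed subspace invariant under differentiation. It is therefore $W^0$
for a $D$-invariant $W\supset W_Z$. It contains $S^1=\delta_{4\pi}+c$ and
$S^2=\delta_{3\pi}-\delta_{5\pi}$, whose determinant is not zero.

{\it The candidate condition holds.} The second coordinate of
$\omega_1\widehat{S^1}+\omega_2\widehat{S^2}$ is
$e^{-4\pi iz}(\omega_1+2i\omega_2\sin\pi z)$. Suppose it lies in $\PP$. An entire
function of minimal type with polynomial growth on $\ZZ$ is a polynomial
\cite[\S10.2]{Boas}. Looking at $\ZZ$ and then at $\ZZ+\frac12$, we find that $\omega_1$
and $\omega_2$ are polynomials.

{\it The pair $(W,Z)$ is regular.} Let $\lambda\notin\ZZ$. If $S\in W^0$ and
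$\widehat S(\lambda)=0$, then the distribution $Q$ with
$\widehat Q=\widehat S/(z-\lambda)$ lies in $W^0$. Indeed, the part of $Q$ on $I_1$ is a
smooth function on $\R$. Its periodization and $C*(Q|_{I_2})$ are periodic solutions of
the same equation $-iy'-\lambda y=C*(S|_{I_2})$, so they coincide.

Starting from $S^1$, subtracting multiples of $S^2$ and dividing, we can remove a
possible zero of the first coordinate at $\lambda$. Hence the vectors
$\widehat S(\lambda)$, $S\in W^0$, span $\CC^2$, and $\DD-\lambda$ is injective on
$W/W_Z$. Choose two elements of $W^0$ whose vectors at $\lambda$ form a basis. For
$f\in W$, let $u$ be the solution of $(\DD-\lambda)u=f$ annihilated by both. Modulo
these two elements, any $S\in W^0$ has $\widehat S=(z-\lambda)\widehat Q$ with
$Q\in W^0$. So $(S,u)=(Q,f)=0$ and $u\in W$. Thus the pair is regular and
$\Lambda\subset\ZZ$.

{\it Synthesis fails.} Elements of $W$ are $2\pi$-periodic on $I_2$. So a root vector
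for $n\in\ZZ$ is a multiple of $e^{-int}$ on $I_2$. The same is true on $I_1$.
Otherwise a power of $\DD-n$ would produce an element of $W$ equal to $e^{-int}$ on
$I_1$ and to $0$ on $I_2$, which $S^1$ does not annihilate.

If $f\in\Wres$, then $R_wf$ is entire. So all Fourier coefficients of $f$ on $I_2$
vanish, and $f=0$ there. The functions that agree on $I_1$ with an element of $\Wres$
therefore form a $D$-invariant subspace with empty spectrum. By \cite{AK} it is $W_I$
for an interval $I\subset I_1$. It is annihilated by $c(\cdot-h)$ for $|h|\le\pi-1$,
since $S^1_h\in W^0$. Hence $I=I_1$ and $\Wres=W_Z$.

We conclude that $\delta_\pi-\delta_{-\pi}$ annihilates the right-hand side of
(\ref{syn}). It does not lie in $W^0$, so (\ref{syn}) is false. The example also shows
that conditions 1) and 3) of Theorem \ref{t-suff} must be imposed on every interval:
here both hold on $I_2$.

\medskip
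{\bf 2.} From now on nothing is assumed about the spectrum.

\begin{theorem}\label{t-tr}
Let $U\subset\R$ be open and let $V$ be a closed subspace of $\E(U)$. The annihilator
$V^0$ is translation-invariant in $U$ if and only if $DV\subset V$ and $V$ is the
closed span of the piecewise exponentials it contains.

In particular, on any interval $(a;b)$, a $D$-invariant subspace satisfies (\ref{cl})
if and only if its annihilator is translation-invariant in $(a;b)$.
\end{theorem}

\begin{proof}
Let $V^0$ be translation-invariant. Differentiating $(S_h,f)=0$ at $h=0$ gives
$DV\subset V$. By Proposition \ref{p-loc} and Theorem \ref{t-loc}, a distribution that
annihilates the piecewise exponentials in $V$ annihilates $V$. It remains to apply the
Hahn--Banach theorem.

Conversely, let $S\in V^0$ and let $g\in V$ be a piecewise exponential. The function
$h\mapsto(S_h,g)$ is analytic on the interval of admissible $h$. It is flat at $0$
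because $DV\subset V$, so it vanishes. Since such $g$ span $V$, we get $S_h\in V^0$.
\end{proof}

Call $f$ {\it quasianalytic} on an open set $U$ if for every compact $K\subset U$ there
is an increasing logarithmically convex sequence of positive numbers $M_k$ with
$$
\max_K|f^{(k)}|\le M_k,\qquad\sum_k M_k/M_{k+1}=\infty .
$$
The sequence may depend on $f$ and $K$. Real-analytic functions are quasianalytic.

\begin{theorem}\label{t-qa}
Let $W\subset\E(a;b)$ be an arbitrary $D$-invariant subspace, and let $Z$ be an
arbitrary relatively closed set with $W_Z\subset W$. Every $f\in W$ which is
quasianalytic in a neighbourhood of $Z$ belongs to $\overline{W_Z+\LL(\Exp_ZW)}$.
Consequently, the following are equivalent:

1) $W$ admits synthesis relative to $Z$;

2) the elements of $W$ which are real-analytic near $Z$ are dense in $W$;

3) the elements of $W$ which are quasianalytic near $Z$ span a dense subspace of $W$.
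\end{theorem}

\begin{proof}
Let $f$ be quasianalytic on an open set $U$ with $Z\subset U\subset(a;b)$. Let $V$ be
the closed span of $f,f',f'',\dots$ in $\E(U)$. For $S\in V^0$ the function
$u(h)=(S_h,f)$ is flat at $0$. On any compact interval of admissible $h$ it satisfies
$|u^{(k)}|\le CM_{k+N}$, where $N$ is the order of $S$ and $M_k$ is as above. By the
Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H}, $u=0$. So $V^0$ is
translation-invariant in $U$. By Theorem \ref{t-tr}, $f=\lim g_n$ in $\E(U)$, where the
$g_n$ are finite sums of piecewise exponentials from $V$.

Take $\chi\in\E(a;b)$ with support in $U$ and equal to $1$ near $Z$. Elements of $W^0$
are supported in $Z$ and annihilate all derivatives of $f$, so $W^0\subset V^0$.
Therefore $\chi g\in\Exp_ZW$ for every piecewise exponential $g\in V$. Finally,
$\chi g_n+(1-\chi)f\to f$ in $\E(a;b)$, and $(1-\chi)f\in W_Z$.

This proves the first assertion, and with it the implication 3)$\Rightarrow$1). The
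implication 1)$\Rightarrow$2) holds because the functions vanishing near $Z$ are dense
in $W_Z$, and 2)$\Rightarrow$3) is clear.
\end{proof}

\begin{corollary}
An arbitrary $D$-invariant subspace $W$ admits weak spectral synthesis (\ref{weak}) if
and only if its elements that are real-analytic in a neighbourhood of $I_W$ are dense
in it.
\end{corollary}

\begin{remark}
Quasianalyticity is the exact threshold in Theorem \ref{t-qa}. Let $M_k$ be
logarithmically convex with $\sum M_k/M_{k+1}<\infty$. Then there are mollifiers of
arbitrarily small support in the class of functions with $|f^{(k)}|\le C^{k+1}M_k$ for
some $C$. Let $W\subset\E(\R)$ consist of the $2\pi$-periodic functions flat on
$2\pi\ZZ$. Mollifying the elements that vanish near $2\pi\ZZ$, we see that the
functions of this class are dense in $W$. But $W_Z\subset W$ only for $Z=\R$, and
$\Exp W$ is empty.

Here $\J$ contains $\J(\varphi)=\CC[z]\varphi$ for $\varphi=\sin\pi z$. So
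discreteness cannot simply be deleted from the criterion of \cite{Ab}.
\end{remark}

\end{document}
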